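\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\polylog}{polylog}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Colored Range Reporting via Sparse Supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the colored range reporting bounds of Chan, He, and
Nekrich (SoCG 2020). Given $n$ colored points in three dimensions, the $k$
distinct colors in a query range can be listed within the following bounds:
\begin{enumerate}
\item For dominance ranges with coordinates in $\{1,\ldots,U\}$: $O(n\log n)$
space and $O(\log\log U+k\log\log n)$ expected time. The same time holds for
all axis-aligned boxes with $O(n\log^{2+\eps}n)$ space.
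\item For halfspaces: $O(n\log n)$ space and $O(k\log n)$ expected time.
\end{enumerate}
The original proofs test whether a range has just one color by randomized
incremental construction, or by random sampling and conflict lists. Our test is
deterministic and consists of two uncolored emptiness queries. It uses a graph
with $O(n)$ edges in which the points of each range induce a connected subgraph.
\end{abstract}

\section{Introduction}

In \emph{colored range reporting}, we store a set $P$ of $n$ colored points so
that the $k$ distinct colors occurring in a query range $Q$ can be listed
quickly. Since $Q$ may hold many more than $k$ points, we cannot afford to
enumerate them. The problem has a long history, surveyed by Gupta et
al.~\cite{survey}. This paper gives a simpler proof of the main result of Chan,
He, and Nekrich~\cite{CHN}, which concerns orthogonal ranges and halfspaces
in 3D. (Their paper also has a separate result on 2D ``type-2'' counting, which
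we do not treat.)

\subsection{Colored orthogonal range reporting}

For boxes in 3D, Chan and Nekrich~\cite{CN} obtained
$O(\frac{\log n}{\log\log n}+k)$ query time with $O(n\log^{9/5+\eps}n)$ space.
Chan, He, and Nekrich~\cite[Section~4]{CHN} showed that small outputs can be
reported much faster. For dominance ranges they achieved
$O(\log\log U+k\log\log n)$ expected time with $O(n\log n)$ space and
$O(n\polylog n)$ expected preprocessing time. By reworking a construction
from~\cite{CN}, they extended this to general boxes and to higher dimensions.

We recover all these bounds in Theorem~\ref{thm:dom} and
Corollaries~\ref{cor:box} and~\ref{cor:high}, without using any earlier colored
data structure.

\subsection{Colored 3D halfspace range reporting}

For halfspaces in 3D, and hence for disks in the plane, a binary tree over the
colors gives $O(n\log n)$ space and $O(k\log^2n)$ query time~\cite{GJS,survey}.
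Chan, He, and Nekrich~\cite[Section~3]{CHN} lowered the query time to
$O(k\log n)$ in expectation, again with $O(n\polylog n)$ expected preprocessing
time. More recently, Afshani, Nekrich, and Staals~\cite{ANS} obtained
$O(\log n+k\log(m/k)\sqrt{\log n})$ time in the same space, where $m$ is the
total number of colors. This does not subsume the bound of~\cite{CHN}.

We recover the bound of~\cite{CHN} in Theorem~\ref{thm:half}. With one more
logarithmic factor in space, our method also gives $O(k\log n)$ time
deterministically.

\subsection{Techniques}

Like~\cite{CHN}, we first handle the case $k=1$ and then search a random tree
over the colors. The tree is their idea, and its short analysis is included
below. Their main effort goes into the case $k=1$, which they solve in two ways.
The first uses a colored randomized incremental construction together with
persistence and dynamic point location, and misses the final bounds. The second
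and simpler one samples the color classes, decomposes the region under their
lower envelope, and bounds color conflict lists by a Clarkson--Shor argument.
It builds these lists with an older colored reporting structure. The resulting
test can err, so the tree needs a further analysis.

We replace all of this by a connectivity argument. A graph on $P$ is a
\emph{support} for a family of ranges if, for every range $Q$, the subgraph
induced by $P\cap Q$ is connected or empty. If $Q$ contains a red point and a
non-red point, then it contains a non-red \emph{neighbor} of a red point. So it
suffices to search among those neighbors, and in a sparse support the neighbor
sets of all the colors have linear total size.

The ingredients have precedents. Aggarwal et al.~\cite{AERT} used the Delaunay
neighbors of each color class to compute nearest foreign neighbors in the
plane. Sparse supports and related graphs appear in work on $\eps$-nets and
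geometric packing and covering~\cite{PR,RR}. Our support for dominance ranges
follows Schnyder's construction~\cite{Schnyder}. The extension to boxes adapts
the grid method of Chan, Larsen, and P\u{a}tra\c{s}cu~\cite{CLP}. Our
contribution is the use of supports to solve the case $k=1$.

\paragraph{Model and standard tools.}
As in~\cite{CHN}, we use the real RAM for halfspaces and the word RAM for
orthogonal ranges. Answers are always correct, and expected times refer to a
query chosen independently of the preprocessing. In time bounds, read $k$ as
$\max\{k,1\}$. An \emph{emptiness query} returns a point in the range if there
is one. We rely on the following uncolored results.
\begin{enumerate}
\item[(A)] The convex hull of $n$ points in $\R^3$ can be computed in
$O(n\log n)$ time. Planar point location and 3D halfspace emptiness can be
solved with $O(n)$ space, $O(n\log n)$ preprocessing time, and $O(\log n)$ query
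time~\cite{Kirk,PS}.
\item[(B)] For coordinates in $\{1,\ldots,U\}$, predecessor
search~\cite{Willard} and point location in an orthogonal planar
subdivision~\cite{Chan} can be solved with $O(n)$ words of $O(\log U)$ bits and
$O(\log\log U)$ worst-case query time. The expected preprocessing times are
$O(n\log n)$ and $O(n\polylog U)$, respectively.
\end{enumerate}

\section{Colored 3D Halfspace Range Reporting}

\subsection{A combinatorial lemma on supports}

\begin{lemma}\label{lem:half}
Any $n$ points in $\R^3$ have a support for halfspaces with at most $6n$ edges,
computable in $O(n\log n)$ time.
\end{lemma}

\begin{proof}
Start with the edges of the convex hull, at most three per hull vertex. Join
every other point $p$ to at most six hull vertices whose convex hull
contains~$p$. To find them, triangulate the upper and lower hulls, and use
planar point location to find the two triangles on the vertical line
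through~$p$. (A flat hull is handled in its own dimension. Among coinciding
points, only one counts as a hull vertex.)

Consider a halfspace $Q=\{f\ge c\}$ with $f$ linear. A point of $Q$ that is not
a hull vertex is joined to a hull vertex in $Q$, since the complement of $Q$ is
convex. From a hull vertex in $Q$, we can follow hull edges that increase $f$
until we reach the face maximizing~$f$. That face lies in $Q$, and its edges
connect its vertices.
\end{proof}

\subsection{The $k=1$ case}

A \emph{2-color query} asks for $\min\{k,2\}$ points of $P\cap Q$ with distinct
colors. Thus it tells us whether $k=0$, $k=1$, or $k\ge2$, and it names the
color when $k=1$. The next two theorems hold for any family of ranges.

\begin{theorem}\label{thm:one}
Given a support of $P$ with $O(n)$ edges, we can form subsets of $P$ of total
size $O(n)$, in $O(n)$ time, so that each 2-color query is answered by at most
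two emptiness queries on these subsets.
\end{theorem}

\begin{proof}
For each color $\chi$, let $N_\chi$ be the set of points that do not have color
$\chi$ but are adjacent to a point of color~$\chi$. Each edge contributes at
most two to $\sum_\chi|N_\chi|$, so this sum is $O(n)$. Our subsets are $P$ and
the sets~$N_\chi$.

Given $Q$, look for a point $p\in P\cap Q$. If there is one, let $\chi$ be its
color, and look for a point of $N_\chi\cap Q$. Any such point has a second
color. Conversely, suppose $P\cap Q$ has a point whose color is not~$\chi$. The
support has a path from $p$ to that point with all vertices in~$Q$. The first
vertex on the path whose color is not $\chi$ belongs to $N_\chi\cap Q$.
\end{proof}

\subsection{The general case}

The following reduction is that of~\cite[Section~2.3]{CHN}, with a random
permutation in place of coin flips.

\begin{theorem}\label{thm:tree}
Suppose that every subset of $P$ can be stored, using $O(s)$ space and $O(r)$
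expected preprocessing time per point, so that 2-color queries take $O(t)$ time.
Then colored range reporting on $P$ can be solved with $O(sn\log n)$ space,
$O(rn\log n)$ expected preprocessing time, and $O(kt)$ expected query time.
\end{theorem}

\begin{proof}
Place the $m$ colors in uniformly random order at the leaves of a binary tree in
which every node splits its leaves as evenly as possible. At each node $v$,
store the set $P_v$ of points with colors below $v$ for 2-color queries. Each
point is stored $O(\log n)$ times.

A query starts at the root. If $P_v\cap Q$ has at most one color, we report that
color, if any, and return. Otherwise we call $v$ \emph{mixed} and visit both
children. This reports each color in $Q$ exactly once.

Two given colors lie below a common node of depth $i$ with probability at most
$(\lceil m/2^i\rceil-1)/(m-1)\le2^{-i}$. Each mixed node has a pair of the $k$
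output colors below it, and there are at most $2^i$ nodes of depth~$i$. Hence
the expected number of mixed nodes is at most
\[
\sum_{i\ge0}\min\{2^i,\,k^2/2^i\}\ \le\ 4k .
\]
Every visited node other than the root is a child of a mixed node.
\end{proof}

By Lemma~\ref{lem:half}, Theorem~\ref{thm:one}, and (A), we may take $s=1$ and
$r=t=\log n$ for halfspaces. This proves:

\begin{theorem}\label{thm:half}
A set of $n$ colored points in $\R^3$ can be preprocessed in $O(n\log^2n)$ time
into a Las Vegas structure of size $O(n\log n)$ that lists the $k$ colors in any
halfspace in $O(k\log n)$ expected time.
\end{theorem}

\paragraph{Remark.}
With $O(n\log^2n)$ space, no randomness is needed. Order the colors arbitrarily.
For each node $v$ and descendant $w$, build an emptiness structure for the set
$N_{v,w}$ of points of $P_v\setminus P_w$ adjacent to $P_w$ in the support
of~$P_v$. These sets have total size $O(n)$ for each pair of depths.

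When $Q$ is known to meet $P_w$, a call on $(v,w)$ lists the colors of
$(P_v\setminus P_w)\cap Q$ as follows. If $N_{v,w}\cap Q$ is empty, there are
none, by connectivity. Otherwise we find and report a new color, at a leaf~$c$.
Let $u$ be the lowest common ancestor of $w$ and $c$, and let $u'$ and $u''$ be
its children toward $w$ and $c$. We recurse on $(v,u)$, $(u',w)$, and $(u'',c)$.
To start, find and report one color $c$, and call $(\mathrm{root},c)$. There are
fewer than $3k$ calls, so the query takes $O(k\log n)$ time in the worst case.

\section{Colored 3D Orthogonal Range Reporting}

We replace coordinates and colors by their ranks, breaking ties so that no two
points share a coordinate. Translating a query costs $O(\log\log U)$ time
by~(B). This is done only once, as subsets keep the ranks they have in~$P$.

\subsection{Dominance ranges}

A dominance range has the form
$(-\infty,q_1]\times(-\infty,q_2]\times(-\infty,q_3]$. The only new thing we
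need is a support.

\begin{lemma}\label{lem:dom}
Any $n$ points in $\R^3$ with distinct coordinates have a support for dominance
ranges with at most $3n$ edges, computable in $O(n\log n)$ time.
\end{lemma}

\begin{proof}
For each point $p$ and each axis, consider the points smaller than $p$ in both
of the other coordinates. If there are any, join $p$ to the one that is smallest
along this axis. For each axis, these edges are found by a sweep with a balanced
tree for prefix minima.

Suppose $p$ and $p'$ lie in different components of the subgraph induced by a
range~$Q$. Choose such a pair minimizing $\sum_{i=1}^3\max\{p_i,p'_i\}$. One of
the two points is smaller in at least two coordinates, say $p'_1<p_1$ and
$p'_2<p_2$. Then $p$ has a neighbor $p^*$ with $p^*_1<p_1$, $p^*_2<p_2$, and
$p^*_3\le p'_3$. So $p^*$ lies in $Q$, in the component of~$p$. The pair
$p^*,p'$ has a smaller sum, a contradiction.
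\end{proof}

Dominance emptiness reduces to point location in the usual way. It suffices to
find the lowest point $p$ with $p_1\le q_1$ and $p_2\le q_2$. Lay down the
quadrants $[p_1,\infty)\times[p_2,\infty)$ in increasing order of $p_3$, keeping
only the part of each that is not yet covered. Each quadrant adds at most two
segments, so maintaining the staircase yields an orthogonal subdivision of
linear size in $O(n\log n)$ time. The region containing $(q_1,q_2)$
identifies~$p$. By Lemma~\ref{lem:dom}, Theorem~\ref{thm:one}, and (B), we may
therefore apply Theorem~\ref{thm:tree} with $s=1$, $r=\polylog n$, and
$t=\log\log n$:

\begin{theorem}\label{thm:dom}
A set of $n$ colored points in $\{1,\ldots,U\}^3$ can be preprocessed in
$O(n\polylog n)$ expected time into a Las Vegas structure of size $O(n\log n)$
that lists the $k$ colors in any dominance range in
$O(\log\log U+k\log\log n)$ expected time.
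\end{theorem}

\subsection{More sides and higher dimensions}

The main theorems are now proved. Ordinary range trees extend
Theorem~\ref{thm:dom} to all boxes with $O(n\log^4n)$ space. To match the
sharper space bounds in the corollaries of~\cite{CHN}, we add the sides
\emph{before} applying Theorem~\ref{thm:tree}. At that stage answers have
constant size, and the answers for $O(1)$ sets give an answer for their union in
constant time. So the uncolored grid and bootstrapping of~\cite[Section~3]{CLP},
which build on~\cite{ABR}, apply once we keep two points per cell instead of
one.

An \emph{$\ell$-bit set} is a point set whose colors and (distinct) coordinates
lie in $\{1,\ldots,2^\ell\}$. A type of box has \emph{exponent} $a$ if every
$\ell$-bit set can be stored in $O(\ell^a)$ bits per point so that 2-color
queries take $O(\log\ell)$ time. We have just seen that dominance ranges have
exponent~$1$. By reflection, the direction of a half-line is immaterial.

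\begin{lemma}\label{lem:side}
Suppose that a type of box $Q=X\times Y\times Z$, with $X$ a half-line, has
exponent $a\ge1$. If $X$ is allowed to be any interval, the boxes have exponent
$a+1$. If moreover $Z$ is a half-line, they have exponent $a+1/j$ for every
fixed integer $j\ge1$.
\end{lemma}

\begin{proof}
Build a complete tree of degree $C$ on the $x$-ranks, and store the points of
each node in the given structure, for both directions of~$X$. Call the children
of a node its \emph{columns}. A query goes to the lowest node containing all
points with $x\in X$, found by predecessor search and a binary search on the
depth. (If there is at most one such point, we test it directly.) In the first
and last columns that have points with $x\in X$, we can replace $X$ by a
half-line and use the given structure. For $C=2$ this answers the query, and
there are $O(\ell)$ levels. This proves the first claim and the case $j=1$.

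To pass from $j$ to $j+1$, let $Z$ be unbounded below, and take $C=2^\lambda$
with $\lambda=\lceil\ell^{j/(j+1)}\rceil$. There are $O(\ell^{1/(j+1)})$ levels,
so we may spend $O(\ell^a)$ bits per point at each node. Cut the node's points,
in $y$-order, into \emph{rows} of $C^2$ points, the last possibly shorter. A
\emph{cell} is the intersection of a column with a full row. We store two more
things.
\begin{itemize}
\item Each row, reduced to its own rank space, goes into the structure with
exponent $a+1/j$. It is a $2\lambda$-bit set, so this takes
$O(\lambda^{a+1/j})=O(\ell^a)$ bits per point. Predecessor structures and tables
for locating rows and translating queries and answers add $O(\ell)$ bits per
point.
\item From each cell, take the lowest point and the lowest point of a different
color, when they exist. The resulting set $R$ goes into the structure with
exponent $a+1$. It has at most a $2/C=O(1/\ell)$ fraction of the node's points,
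so this takes $O(\ell^a)$ bits per point of the node.
\end{itemize}
Besides the two columns, we query $Q$ in $R$ and in the first and last rows that
have points with $y\in Y$. Any point of $Q$ outside these columns and rows lies
in a cell contained in $X\times Y\times\R$. For such a cell, those of its two
chosen points that lie in $Q$ form a correct 2-color answer. Hence the five
answers combine into a correct answer for $Q$, in $O(\log\ell)$ total time.
\end{proof}

Applying the second claim to $x$ and then to $y$ gives exponent $1+2/j$ for
5-sided boxes. Applying the first claim to $z$ then gives $2+2/j$ for all boxes.
With $\ell=\lceil\log n\rceil$ and $j\ge2/\eps$, these are $O(\log^\eps n)$ and
$O(\log^{1+\eps}n)$ words per point. Theorem~\ref{thm:tree} now gives:

\begin{corollary}\label{cor:box}
For any fixed $\eps>0$, colored range reporting in $\{1,\ldots,U\}^3$ can be
solved in $O(\log\log U+k\log\log n)$ expected time, with $O(n\log^{1+\eps}n)$
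space for 5-sided boxes and $O(n\log^{2+\eps}n)$ space for general boxes.
\end{corollary}

For each further coordinate, build a range tree of degree
$b=\lceil\log^\eps n\rceil$, with a 2-color structure for every run of
consecutive siblings. A point belongs to $O(b^2\log n)$ runs, and an interval
splits into $O(\log n/\log\log n)$ runs. The initial translation to ranks can
now be done by binary search. Applying Theorem~\ref{thm:tree} and rescaling
$\eps$, we obtain:

\begin{corollary}\label{cor:high}
For any fixed $d>3$ and $\eps>0$, colored range reporting for boxes in $\R^d$
can be solved with $O(n\log^{d-1+\eps}n)$ space in
$O\bigl(k(\frac{\log n}{\log\log n})^{d-3}\log\log n\bigr)$ expected time.
\end{corollary}

{\small
\begin{thebibliography}{99}

\bibitem{ANS}
P.~Afshani, Y.~Nekrich, and F.~Staals.
Convexity helps iterated search in 3D.
In \emph{Proc.\ 41st SoCG}, 2025. arXiv:2504.07545.

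\bibitem{AERT}
A.~Aggarwal, H.~Edelsbrunner, P.~Raghavan, and P.~Tiwari.
Optimal time bounds for some proximity problems in the plane.
\emph{Inform.\ Process.\ Lett.}, 42, 1992.

\bibitem{ABR}
S.~Alstrup, G.~S. Brodal, and T.~Rauhe.
New data structures for orthogonal range searching.
In \emph{Proc.\ 41st FOCS}, 2000.

\bibitem{Chan}
T.~M. Chan.
Persistent predecessor search and orthogonal point location on the word RAM.
\emph{ACM Trans.\ Algorithms}, 9(3), 2013.

\bibitem{CHN}
T.~M. Chan, Q.~He, and Y.~Nekrich.
Further results on colored range searching.
In \emph{Proc.\ 36th SoCG}, 2020. Full version: arXiv:2003.11604.

\bibitem{CLP}
T.~M. Chan, K.~G. Larsen, and M.~P\u{a}tra\c{s}cu.
Orthogonal range searching on the RAM, revisited.
In \emph{Proc.\ 27th SoCG}, 2011. arXiv:1103.5510.

\bibitem{CN}
T.~M. Chan and Y.~Nekrich.
Better data structures for colored orthogonal range reporting.
In \emph{Proc.\ 31st SODA}, 2020.

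\bibitem{survey}
P.~Gupta, R.~Janardan, S.~Rahul, and M.~Smid.
Computational geometry: Generalized (or colored) intersection searching.
In \emph{Handbook of Data Structures and Applications}, 2nd ed. CRC Press, 2018.

\bibitem{GJS}
P.~Gupta, R.~Janardan, and M.~Smid.
Algorithms for some intersection searching problems involving circular objects.
\emph{Internat.\ J. Math.\ Algorithms}, 1, 1999.

\bibitem{Kirk}
D.~Kirkpatrick.
Optimal search in planar subdivisions.
\emph{SIAM J. Comput.}, 12(1), 1983.

\bibitem{PS}
F.~P. Preparata and M.~I. Shamos.
\emph{Computational Geometry: An Introduction}. Springer, 1985.

\bibitem{PR}
E.~Pyrga and S.~Ray.
New existence proofs for $\eps$-nets.
In \emph{Proc.\ 24th SoCG}, 2008.

\bibitem{RR}
R.~Raman and S.~Ray.
Constructing planar support for non-piercing regions.
\emph{Discrete Comput.\ Geom.}, 64, 2020.

\bibitem{Schnyder}
W.~Schnyder.
Planar graphs and poset dimension.
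\emph{Order}, 5, 1989.

\bibitem{Willard}
D.~E. Willard.
Log-logarithmic worst-case range queries are possible in space $\Theta(N)$.
\emph{Inform.\ Process.\ Lett.}, 17(2), 1983.

\end{thebibliography}
}

\end{document}
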